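# Two majorities meet: a short proof of the Anastos–Lamaison–Steiner–Szabó theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anastos, Lamaison, Steiner and Szabó proved that a digraph is majority 3-colorable if its vertices can be split into three sets, none containing an odd directed cycle. We give a short, self-contained proof of this theorem in its stronger list form. The proof makes one extremal choice, and its only counting step is that two majorities intersect. The same observation shows that every digraph of chromatic number at most 6 has a 1/3-majority 5-coloring, which answers a question of those authors.

## 1. Introduction

Digraphs are finite and loopless, and opposite arcs are allowed. Proper colorings, bipartiteness and the chromatic number $\chi$ refer to the underlying graph.

A vertex $v$ is **bad** in a coloring $c$ if more than half of its out-neighbors have color $c(v)$. A **majority coloring** is a coloring with no bad vertex. Given lists $L(v)$ of colors, an **$L$-coloring** gives each vertex a color from its list. A digraph is **majority $k$-choosable** if it has a majority $L$-coloring whenever all lists have size $k$.

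### Known results

Kreutzer, Oum, Seymour, van der Zypen and Wood [9] proved that every digraph has a majority 4-coloring, and Anholcer, Bosek and Grytczuk [3] extended this to lists. It was conjectured in [9] that three colors suffice. To my knowledge this remains open; see [6] for a recent account.

The main result of Anastos, Lamaison, Steiner and Szabó is the following. Numbers in citations of [1] refer to its November 2019 arXiv version.

**Theorem 1** ([1, Theorem 12]). *If $V(D)$ has a partition $X_1,X_2,X_3$ such that no $D[X_i]$ contains an odd directed cycle, then $D$ has a majority 3-coloring.*

Taking the parts bipartite proves the conjecture for $\chi(D)\le 6$. Taking them acyclic proves it for dichromatic number at most 3. These are Theorems 1 and 2 of [1].

As in [1], giving each vertex of $X_i$ the list $\{1,2,3\}\setminus\{i\}$ shows that Theorem 1 is a special case of the next statement.

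**Theorem 2** ([1, Theorem 11]). *Let each vertex $v$ of a digraph $D$ have a list $L(v)$ of two colors. If no odd directed cycle has the same list at all its vertices, then $D$ has a majority $L$-coloring.*

The proof in [1] has three stages.

1. A strongly connected digraph without odd directed cycles is bipartite.
2. In a digraph without odd directed cycles, every 2-coloring of the sinks extends to a majority 2-coloring. This is proved by induction on the number of strong components. Each induction step runs a greedy procedure with a counting invariant, and then treats the leftover vertices separately.
3. For each pair of colors, an auxiliary digraph with precolored sinks is built and colored by stage 2. These colorings are then glued together.

I know of no other proof of Theorem 1 or 2 in full. Anastos, Cooley, Kang and Kwan [2] extract from [1] the special case of Theorem 2 in which each list class is acyclic. Stage 2 can also be deduced from Aracena's fixed-point theorem for Boolean networks [4], but that moves its work into the cited theorem and still leaves stage 3.

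### What is new

Section 2 proves Theorem 2, and hence Theorem 1, at full strength. It keeps the textbook fact in stage 1, with proof, and replaces stages 2 and 3 by one short extremal argument. It needs no precoloring-extension statement, nested procedure, auxiliary digraphs with added sinks, or gluing.

Section 3 gives a still simpler direct proof for $\chi(D)\le6$, in which each vertex is recolored at most once. The same argument proves a new result. In a **1/3-majority coloring**, each vertex shares its color with at most a third of its out-neighbors.

**Theorem 3.** *Every digraph $D$ with $\chi(D)\le 6$ has a 1/3-majority 5-coloring.*

This answers a question in [1, Section 6], to which I know no earlier answer. Six colors suffice for every digraph [7, 8], and five are conjectured to suffice [7].

No proof below relies on a cited result.

## 2. Proof of the main theorem

Two sets that each contain more than half of the out-neighbors of $v$ must intersect. Hence:

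> $(*)$ If $v$ is bad in both $c$ and $c'$, then $v$ has an out-neighbor $w$ with $c(w)=c(v)$ and $c'(w)=c'(v)$.

We also recall why a strongly connected digraph without odd directed cycles is bipartite. Every closed directed walk splits into directed cycles, so it has even length. Fix a vertex $r$. Any two directed walks from $r$ to a vertex $u$ have the same parity, because a single walk from $u$ back to $r$ closes both. This parity changes along every arc, so it is a proper 2-coloring.

**Proof of Theorem 2.** A *completion* of a partial $L$-coloring is any $L$-coloring of $D$ that extends it. Call a partial $L$-coloring *safe* if no vertex it colors is bad in any of its completions. The empty coloring is safe. Let $\varphi$ be a safe partial $L$-coloring that colors as many vertices as possible. If it colors them all, we are done.

Otherwise some uncolored vertex has a list $\{a,b\}$. Let $H$ be the subdigraph induced by all uncolored vertices with this list, and let $K$ be a strong component of $H$ that no arc of $H$ leaves. By hypothesis $K$ has no odd directed cycle, so it is bipartite.

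We extend $\varphi$ in two ways. By maximality, neither extension is safe. Since $\varphi$ is safe, each must fail at a newly colored vertex.

* Extend $\varphi$ by coloring $K$ properly with $a$ and $b$. Then some $v\in K$ is bad in some completion $c$. By symmetry, let $c(v)=a$.
* Instead, extend $\varphi$ by coloring only $v$, with $b$. Then $v$ is bad in some completion $c'$.

By $(*)$, $v$ has an out-neighbor $w$ with $c(w)=a$ and $c'(w)=b$. Both $c$ and $c'$ are completions of $\varphi$, so $w$ is uncolored by $\varphi$ and has list $\{a,b\}$. Thus $w\in H$, and therefore $w\in K$. But $c(w)=c(v)$, although $c$ is proper on $K$. This is a contradiction. ∎

### The choosability versions

For completeness, we deduce Theorems 4, 5, 8 and 13 of [1], essentially as is done there. Theorem 2 shows at once that a digraph without odd directed cycles is majority 2-choosable. The other three statements are contained in the following corollary.

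**Corollary 4.** *A digraph $D$ is majority 3-choosable in each of these cases.*

(a) *From any lists of size 3, $D$ can be colored with no monochromatic odd directed cycle. In particular, this holds if $D$ has list dichromatic number at most 3.*

(b) *The underlying graph of $D$ is 6-choosable.*

**Proof.** Let lists $M(v)$ of size 3 be given. In case (a), apply the hypothesis with the three 2-element subsets of $M(v)$ as the colors available at $v$. This selects lists $L(v)\subset M(v)$ to which Theorem 2 applies.

In case (b), color $D$ properly, with the six ordered pairs of distinct elements of $M(v)$ as the colors available at $v$. Let $L(v)$ be the pair chosen at $v$, with its order forgotten. The vertices with any given list induce a bipartite graph, so Theorem 2 applies again. ∎

## 3. Chromatic number at most six

For digraphs with $\chi(D)\le6$, and so for all planar digraphs, observation $(*)$ alone suffices.

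**Direct proof that $\chi(D)\le6$ implies majority 3-colorability.** Label the vertices with the six words
$$12,\quad 21,\quad 13,\quad 31,\quad 23,\quad 32$$
so that adjacent vertices get different words. Color each vertex with its first letter. While some bad vertex still has its first letter, switch one such vertex to its second letter. Each vertex switches at most once, so the process stops.

Suppose that a vertex $v$ with word $ab$ is bad at the end. Then it has color $b$, and just before its switch it was bad with color $a$. By $(*)$, some out-neighbor of $v$ also went from $a$ to $b$. That neighbor has the word $ab$ too, a contradiction. ∎

Three-letter words give the new result.

**Proof of Theorem 3.** Label the vertices with the six words below, so that adjacent vertices get different words. The table shows that no two of these words have a common subsequence of length two.

| word | 142 | 243 | 341 | 251 | 352 | 153 |
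|---|---|---|---|---|---|---|
| subsequences | 14, 12, 42 | 24, 23, 43 | 34, 31, 41 | 25, 21, 51 | 35, 32, 52 | 15, 13, 53 |

In this proof, call a vertex bad if more than a third of its out-neighbors share its color. Color each vertex with its first letter. While some bad vertex has not reached its last letter, advance one such vertex to its next letter. Each vertex advances at most twice, so the process stops.

Suppose that $v$ is bad at the end. Then for each of its three letters there was a moment when $v$ had that color and shared it with more than a third of its out-neighbors. Two of these three sets of out-neighbors intersect. So some out-neighbor $w$ held two of the letters of $v$, in the same order as $v$ did. By the table, $v$ and $w$ have the same word, a contradiction. ∎

Five colors are necessary, by an example noted in [1]. The regular tournament on five vertices has all out-degrees equal to 2, so each of its 1/3-majority colorings is proper.

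## 4. Remarks

**Weights.** The definition of "bad" entered the proofs only through the pigeonhole principle. All the results therefore hold with nonnegative arc weights, where "half" and "a third" refer to the total weight leaving a vertex.

**Algorithms.** Given a proper 6-coloring, both processes in Section 3 run in linear time. Keep at each vertex the number of its out-neighbors of each color, and update these counts at the in-neighbors of each recolored vertex.

**Sources of ideas.** The reduction to lists of size two and the use of bipartite strong components come from [1]. The two extensions in Section 2 also have counterparts in stage 2 of that proof. The saving comes from comparing them through $(*)$, which handles all lists at once.

Enlarging a maximal partial solution by means of a terminal strong component follows the pattern of Neumann-Lara's semikernel proof [10] of Richardson's theorem on kernels. Safe partial colorings are analogous to trap spaces in Boolean networks. Recoloring each vertex at most once is familiar from Beck's work on hypergraph coloring [5], and random recoloring of bad vertices is used in [2]. The six three-letter words form what design theorists call a directed packing.
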